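\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[includehead,margin=3cm]{geometry}
\swapnumbers
\numberwithin{equation}{subsection}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Schur}{\mathbf{S}}
\newcommand{\aschur}{{}_\A\Schur}
\newcommand{\kschur}{{}_\K\Schur}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\af}{{}_\A\ff}
\newcommand{\sqbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\domeq}{\unrhd}
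\newcommand{\dom}{\rhd}
\newcommand{\ldomeq}{\unlhd}

\title[Gluing cellular bases]{An elementary proof of the gluing theorem
for generalized $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}\noindent
  Doty and Giaquinto proved that any bases of the Weyl modules of a
  generalized $q$-Schur algebra can be glued along idempotents into a
  cellular basis. We give a short proof from the defining relations,
  valid over $\Q(v)$, over $\Z[v,v^{-1}]$, and hence in every
  specialization. It uses no Lie algebras and does not assume that
  canonical bases exist. The one integrality statement that is needed
  comes from a Gram--Schmidt induction.
\end{abstract}
\maketitle

\section*{Introduction}\noindent
This paper contains a new proof of the two main results of Doty and
Giaquinto \cite{DG}. Let $\Schur(\pi)$ be a generalized $q$-Schur
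algebra over $\Q(v)$, and for $\lambda\in\pi$ let $\Delta(\lambda)$ be
its Weyl module, with generator $z_\lambda$. The first result (Theorem
\ref{thm:rational} below, Theorem 7.4 of \cite{DG}) says that if the
vectors $x_s z_\lambda$ form a basis of $\Delta(\lambda)$ for each
$\lambda$, then the products $x_s 1_\lambda x_t^*$ form a cellular
basis of $\Schur(\pi)$. The original proof establishes semisimplicity
in rank one, derives the quantum Serre relations, sets $v=1$ in order
to apply the theorems of Serre and Weyl, and finishes by counting
dimensions. Our proof, in Sections \ref{sec:algebra}--\ref{sec:cellular},
needs no Lie algebra, no specialization and no dimension count. One
rank one identity shows that the products span and multiply as
required. They are independent because $\Delta(\lambda)$ has no proper
nonzero submodule, which we see from a Casimir operator.

The second result (Theorem \ref{thm:integral} and Corollary
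\ref{cor:special} below, Corollary 8.8 of \cite{DG}) is the same
statement over $\A=\Z[v,v^{-1}]$ and its specializations. In \cite{DG}
it is deduced from \cite{Doty}, and so from the canonical basis of the
modified quantum group and the refined Peter--Weyl theorem
\cite[Chapters 25, 29]{Lusztig}. Remark 8.9 of \cite{DG} asks for a
self-contained proof, and we give one. The problem reduces to showing
that a certain quotient of the $\A$-form of Lusztig's algebra $\ff$ has
no torsion. This is known, by way of the canonical basis of $\ff$ or of
quantum Kempf vanishing \cite{APW,RH}, but to quote either would only
move the difficulty. Instead, Section \ref{sec:bases} constructs the
canonical basis of $\ff$, up to sign, by a short induction. The
Gram--Schmidt process gives a basis for the span of the monomials which
begin with a given letter. It works equally well for the span of those
which begin with one given letter \emph{or} end with another. Since
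every monomial has a last letter, these bases are forced to fit
together. Apart from basic facts on Weyl groups and Gaussian binomial
coefficients, the only result quoted in our proofs is the commutation
formula for divided powers in \ref{ss:weight}.

Generalized Schur algebras are due to Donkin \cite{Donkin}, and
$q$-Schur algebras to Dipper and James \cite{DJ}. The idempotent
presentation in general type comes from \cite{Doty}; that its Serre
relations are redundant is an observation of Rouquier proved in
\cite{DG}, of which Lemma \ref{lem:radical} is a variant. Several of our
tools are standard. The algebra $\ff$, its form and its derivations are
those of \cite[Chapter 1]{Lusztig} and \cite[\S3]{Kashiwara}. Lemma
\ref{lem:rank1} is a form of an identity in \cite[\S6]{Kashiwara}, and
the operator in Proposition \ref{prop:simple} is Drinfeld's quantum
Casimir, as in \cite[\S6.1]{Lusztig}. The canonical basis was
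constructed by Lusztig \cite{Lusztig90,Lusztig}, using braid group
actions or perverse sheaves, and by Kashiwara \cite{Kashiwara}, using
the grand loop; see also \cite{Tingley}. Its description by almost
orthonormality is taken from \cite[\S\S14.2--14.3]{Lusztig}, and the use
of right multiples to compare different left strings already occurs in
\cite[\S7]{Kashiwara}.

The closest precedent for Section \ref{sec:bases} is Han's recent proof
\cite{Han} that crystal bases exist. Han replaces the grand loop by an
induction within $\ff$ which compares left and right strings, and the
operator $T$ and the formulas of Lemma \ref{lem:strings} appear in
\cite[\S\S3, 5]{Han}. The theorem proved there concerns bases at $v=0$,
whereas we need a basis over $\A$. What we add is that such a basis can
be built directly, with no crystals and no tensor product rule.

\section{Preliminaries}\label{sec:prelim}\noindent
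We fix notation and recall what it means for a basis to be cellular.

\subsection{}\label{ss:roots}
Fix a root datum whose Cartan datum $(I,\cdot)$ is of finite type, with
weight lattice $\X$, simple roots $\Pi=\{\alpha_i\}$, simple coroots
$\alpha_i^\vee$ and Weyl group $W$. We write
\[
  d_i=\tfrac12\, i\cdot i, \qquad
  \mu_i=\langle\alpha_i^\vee,\mu\rangle \quad (\mu\in\X).
\]
The rule $\alpha_i\cdot\alpha_j=i\cdot j$ defines a positive definite
form on $\Z\Pi$, and $\alpha_i\cdot\nu=d_i\nu_i$. A weight $\mu$ is
dominant if all $\mu_i\ge0$, and $\mu\ldomeq\lambda$ means
$\lambda-\mu\in\N\Pi$. Starting from any $\mu$ and repeatedly applying
a reflection $s_i$ with $\mu_i<0$, one arrives at the unique dominant
weight $\mu^+$ in $W\mu$; in particular $\mu\ldomeq\mu^+$.

For dominant $\lambda$ let $\pi_\lambda$ be the set of dominant
$\mu\ldomeq\lambda$. Throughout, $\pi$ is a finite set of dominant
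weights which is \emph{saturated}: $\pi_\lambda\subseteq\pi$ for all
$\lambda\in\pi$.

\subsection{}
Put $v_i=v^{d_i}$ and $[n]_i=(v_i^n-v_i^{-n})/(v_i-v_i^{-1})$. The
corresponding factorials $[n]_i^!$ and binomial coefficients
$\sqbinom{a}{t}_i$ ($a\in\Z$, $t\in\N$) lie in $\A=\Z[v,v^{-1}]$. The
letter $\K$ stands for either $\Q(v)$ or $\A$.

\subsection{}\label{ss:cellular}
Consider an algebra with an anti-involution $*$ and a basis
$\{C^\lambda_{s,t}\}$, where $\lambda\in\pi$ and $s,t$ run over a finite
set depending on $\lambda$. The basis is \emph{cellular} \cite{GL} if
$(C^\lambda_{s,t})^*=C^\lambda_{t,s}$ and if, for each element $a$ of
the algebra,
\[
  aC^\lambda_{s,t}\equiv\textstyle\sum_{s'}r_a(s,s')\,C^\lambda_{s',t}
\]
modulo the span of the basis elements with upper index
$\kappa\dom\lambda$, with scalars $r_a(s,s')$ independent of $t$.

\section{The algebra $\Schur(\pi)$}\label{sec:algebra}\noindent
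Here we define the algebra and draw some consequences from a rank one
identity.

\subsection{Definition}
The $\Q(v)$-algebra $\Schur=\Schur(\pi)$ has generators $E_i,F_i$
($i\in I$) and $1_\mu$ ($\mu\in\X$), and relations

(a)\quad $1_\mu=0$ for $\mu\notin W\pi$, \quad
$1_\lambda1_\mu=\delta_{\lambda\mu}1_\mu$, \quad $\sum_\mu1_\mu=1$;

(b)\quad $E_iF_j-F_jE_i=\delta_{ij}\sum_\mu[\mu_i]_i\,1_\mu$;

(c)\quad $E_i1_\mu=1_{\mu+\alpha_i}E_i$, \quad
$F_i1_\mu=1_{\mu-\alpha_i}F_i$.

\noindent
The anti-involution $*$ fixes each $1_\mu$ and exchanges $E_i$ with
$F_i$. The $\A$-form $\aschur$ is the $\A$-subalgebra generated by the
$1_\mu$ and the divided powers $E_i^{(a)}=E_i^a/[a]_i^!$,
$F_i^{(a)}=F_i^a/[a]_i^!$. Thus $\kschur$ is $\Schur$ or $\aschur$. For
$\lambda\in\pi$ let $J_\lambda$ be the two-sided ideal of $\kschur$
generated by the $1_\kappa$ with $\kappa\in\pi$, $\kappa\dom\lambda$.
It is stable under $*$.

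\subsection{Weight modules}\label{ss:weight}
A \emph{weight module} is a $\Q(v)$-space $M=\bigoplus_{\mu\in\X}M_\mu$
with operators $E_i,F_i$ of degrees $\alpha_i,-\alpha_i$ such that
$E_iF_j-F_jE_i=\delta_{ij}[\mu_i]_i$ on $M_\mu$. An $\Schur$-module is
the same thing as a weight module whose weights lie in $W\pi$. We say
that $M$ has \emph{finite $i$-strings} if each coset of $\Z\alpha_i$
contains only finitely many of its weights. Induction on $a$ and $b$
gives the usual formulas \cite[23.1.3]{Lusztig}, valid on $M_\mu$:
\begin{align}
 E_i^{(a)}F_i^{(b)}&=\sum_{t=0}^{\min(a,b)}
   \sqbinom{a-b+\mu_i}{t}_iF_i^{(b-t)}E_i^{(a-t)},\label{eq:EF}\\
 F_i^{(b)}E_i^{(a)}&=\sum_{t=0}^{\min(a,b)}
   \sqbinom{b-a-\mu_i}{t}_iE_i^{(a-t)}F_i^{(b-t)}.\label{eq:FE}
\end{align}

\begin{lem}\label{lem:rank1}
  Let $M$ have finite $i$-strings, and suppose $r=-\mu_i\ge0$. Then the
  identity of $M_\mu$ is an $\A$-linear combination of the operators
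  $F_i^{(p)}E_i^{(p)}$ with $p\ge r$.
\end{lem}

\begin{proof}
We use descending induction on $r$ within the coset $\mu+\Z\alpha_i$;
for large $r$ the weight space is zero. By \eqref{eq:FE}, on $M_\mu$ we
have
\[
  1=F_i^{(r)}E_i^{(r)}-\sum_{s=1}^r\sqbinom{r}{s}_iE_i^{(s)}F_i^{(s)}.
\]
By the inductive hypothesis for $\mu-s\alpha_i$, the operator
$E_i^{(s)}F_i^{(s)}$ is an $\A$-linear combination of the
$E_i^{(s)}F_i^{(p)}E_i^{(p)}F_i^{(s)}$ with $p\ge r+2s$. Moving the
powers of $E_i$ to the right by \eqref{eq:EF} produces only terms
$F_i^{(p')}E_i^{(p')}$ with $p'\ge p-s\ge r$.
\end{proof}

\begin{cor}\label{cor:reflect}
  {\rm(a)} In the situation of the lemma, $E_i^r\colon M_\mu\to
  M_{s_i\mu}$ is bijective.

  {\rm(b)} If $M$ has finite $i$-strings for all $i$, and all its
  weights are $\ldomeq\lambda$ for some $\lambda\in\pi$, then $M$ is an
  $\Schur(\pi_\lambda)$-module.
\end{cor}

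\begin{proof}
The lemma gives injectivity in (a). Applying it with $E_i,F_i$
exchanged and all weights negated gives surjectivity. In (b), if $\mu$
is a weight then so is $\mu^+$, by (a) and \ref{ss:roots}. Hence
$\mu^+\in\pi_\lambda$.
\end{proof}

\begin{lem}\label{lem:ideal}
  {\rm(a)} Each $1_\mu$ lies in the ideal of $\kschur$ generated by the
  $1_\kappa$ with $\kappa\in\pi$, $\kappa\domeq\mu$.

  {\rm(b)} For $\lambda\in\pi$, the ideal $J_\lambda$ contains
  $E_i^{(a)}1_\lambda$ for $a>0$ and $F_i^{(a)}1_\lambda$ for
  $a>\lambda_i$.
\end{lem}

\begin{proof}
If $r=-\mu_i>0$, then Lemma \ref{lem:rank1} for the regular module gives
\[
  1_\mu\in\textstyle\sum_{p\ge r}\A\,F_i^{(p)}1_{\mu+p\alpha_i}E_i^{(p)}.
\]
Part (a) follows by descending induction in the finite set $W\pi$, whose
dominant elements form $\pi$. So $1_\mu\in J_\lambda$ whenever
$\mu\dom\lambda$, which settles
$E_i^{(a)}1_\lambda=1_{\lambda+a\alpha_i}E_i^{(a)}$. If $a>\lambda_i$
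and $\mu=\lambda-a\alpha_i$, then $r=2a-\lambda_i>a$. Every weight
$\mu+p\alpha_i$ in the display is then $\dom\lambda$, so
$F_i^{(a)}1_\lambda=1_\mu F_i^{(a)}\in J_\lambda$.
\end{proof}

\section{Highest weight representations}\label{sec:reps}\noindent
The goal of this section is Proposition \ref{prop:simple}. Its proof
uses dual bases for a bilinear form on words, which we describe first.

\subsection{The algebra $\ff$}\label{ss:f}
Grade the free $\Q(v)$-algebra on letters $\theta_i$ ($i\in I$) by
$\deg\theta_i=\alpha_i$. Give it the symmetric bilinear form for which
distinct degrees are orthogonal and
\begin{equation}\label{eq:form}
  (\theta_{i_1}\cdots\theta_{i_n},\ \theta_{j_1}\cdots\theta_{j_n})
  =\sum_\sigma\ \prod_{p<p',\ \sigma(p)>\sigma(p')}v^{-i_p\cdot i_{p'}},
\end{equation}
where $\sigma$ runs over the permutations with $j_{\sigma(p)}=i_p$ for
all $p$. Let $e_i$ send a word to the sum of the words obtained by
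deleting one letter $\theta_i$, each multiplied by $v_i^{-\nu_i}$, where
$\nu$ is the degree of the subword to the left of the deleted letter.
Define $e_i'$ in the same way using the subword to the right. Sorting
the terms of \eqref{eq:form} by $\sigma(1)$, or by $\sigma(n)$, gives
\begin{equation}\label{eq:adjoint}
  (\theta_ix,y)=(x,e_iy),\qquad (x\theta_i,y)=(x,e_i'y).
\end{equation}
So the radical of the form is a graded ideal, stable under $e_i$ and
$e_i'$. Let $\ff=\bigoplus_\nu\ff_\nu$ be the quotient by it.

For $x$ in the free algebra, let $x^-\in\Schur$ be its image under
$\theta_i\mapsto F_i$, and put $x^+=(x^-)^*$. With
$K_i=\sum_\mu v_i^{\mu_i}1_\mu$, commuting $E_i$ through a word letter by
letter gives the first of the following identities, and applying $*$
gives the second:
\begin{align}
 (v_i-v_i^{-1})(E_ix^--x^-E_i)&=(e_i'x)^-K_i-K_i^{-1}(e_ix)^-,
   \label{eq:minus}\\
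 (v_i-v_i^{-1})(x^+F_i-F_ix^+)&=K_i(e_i'x)^+-(e_ix)^+K_i^{-1}.
   \label{eq:plus}
\end{align}

\begin{lem}\label{lem:radical}
  If $x$ lies in the radical then $x^-=0$. Hence $x^-$ and $x^+$ are
  defined for $x\in\ff$.
\end{lem}

\begin{proof}
Let $x$ have degree $\nu\ne0$. By induction on $\nu$ and
\eqref{eq:minus}, $x^-$ commutes with every $E_i$. Since
$\nu\cdot\nu>0$, we can choose $i$ with $d=\nu_i>0$. Put
$M^m=\sum_{\mu_i=m}1_\mu\Schur$, so that $x^-M^m\subseteq M^{m-d}$. By
Corollary \ref{cor:reflect}(a), $E_i^r\colon M^{-r}\to M^r$ is bijective
for $r\ge0$.

Suppose $x^-\ne0$, and take $m$ least with $x^-M^m\ne0$. Then $x^-$ kills
$M^r=E_i^rM^{-r}$ whenever $r\ge0$ and $r>-m$. In particular $m\le0$, and
\[
  E_i^{d-m}x^-M^m\subseteq x^-M^{2d-m}=0 .
\]
This contradicts the injectivity of $E_i^{d-m}$ on $M^{m-d}$.
\end{proof}

\subsection{Weyl modules}\label{ss:Delta}
For $\lambda\in\pi$, let $\Delta(\lambda)$ be the left ideal
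$\Schur(\pi_\lambda)1_\lambda$, and write $z_\lambda$ for its generator
$1_\lambda$. It is an $\Schur$-module through the natural surjection
$\Schur\to\Schur(\pi_\lambda)$. Every element of $W\pi_\lambda$ is
$\ldomeq\lambda$, so $J_\lambda$ kills $\Delta(\lambda)$ and
$E_iz_\lambda=0$. Therefore $\Delta(\lambda)=\ff^-z_\lambda$. It is
finite dimensional, and its $\lambda$-weight space is $\Q(v)z_\lambda$.
We put ${}_\K\Delta(\lambda)=\kschur\,z_\lambda$.

\begin{prop}\label{prop:simple}
  Every nonzero submodule of $\Delta(\lambda)$ contains $z_\lambda$.
\end{prop}

\begin{proof}
For $\nu=\sum n_j\alpha_j\in\N\Pi$ take dual bases $\{b\},\{b^\vee\}$ of
$\ff_\nu$, and put
\[
  \epsilon_\nu=\prod_j(v_j^{-1}-v_j)^{n_j},\qquad
  \Omega_\nu=\epsilon_\nu\sum_b b^-(b^\vee)^+,\qquad
  \Omega_{\nu,i}=\epsilon_\nu\sum_b b^-F_i(b^\vee)^+.
\]
Let $\Omega_\nu=\Omega_{\nu,i}=0$ for $\nu\notin\N\Pi$. If
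$\{a\},\{a^\vee\}$ are dual bases of $\ff_{\nu-\alpha_i}$, then
\eqref{eq:adjoint} gives
$\sum b\otimes e_i'b^\vee=\sum a\theta_i\otimes a^\vee$ and
$\sum b\otimes e_ib^\vee=\sum\theta_ia\otimes a^\vee$. So by
\eqref{eq:plus}, on vectors of weight $\mu$,
\begin{equation}\label{eq:Omega}
  \Omega_\nu F_i=\Omega_{\nu,i}
  -v_i^{(\mu+\nu-\alpha_i)_i}\,\Omega_{\nu-\alpha_i,i}
  +v_i^{-\mu_i}F_i\,\Omega_{\nu-\alpha_i}.
\end{equation}
For $\mu=\lambda-\beta$ with $\beta=\sum m_j\alpha_j\in\Z\Pi$, define the
integer
\[
  c(\mu)=\textstyle\sum_j m_jd_j(\lambda_j+1)-\tfrac12\beta\cdot\beta
  =\tfrac12\sum_j m_jd_j(\lambda_j+\mu_j+2).
\]
Then $c(\mu-\alpha_i)=c(\mu)+d_i\mu_i$. Let $\Omega$ act on the
$\mu$-weight space of $\Delta(\lambda)$ by the finite sum
$\sum_\nu v^{c(\mu)+c(\mu+\nu)}\Omega_\nu$. Multiply \eqref{eq:Omega} by
$v^{c(\mu-\alpha_i)+c(\mu+\nu-\alpha_i)}$ and sum over $\nu$. The first
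two terms on the right telescope to zero, leaving $\Omega F_i=F_i\Omega$.
Since $\Omega$ fixes $z_\lambda$, it is the identity.

A nonzero submodule contains a vector $z\ne0$, of some weight
$\mu\ldomeq\lambda$, killed by all $E_i$. By Corollary
\ref{cor:reflect}(a), $\mu$ is dominant. Now $z=\Omega z=v^{2c(\mu)}z$,
so $c(\mu)=0$. The second formula for $c(\mu)$ forces $\mu=\lambda$.
\end{proof}

\section{Constructing cellular bases of $\Schur(\pi)$}
\label{sec:cellular}\noindent
The gluing argument is the same over $\Q(v)$ and over $\A$, once a
single condition has been checked.

\begin{prop}\label{prop:glue}
  Assume that for every $\lambda\in\pi$,
  \begin{equation}\label{eq:star}
    y\in\kschur1_\lambda\ \text{ and }\ yz_\lambda=0
    \quad\Longrightarrow\quad y\in J_\lambda .
  \end{equation}
  For each $\lambda$, let $x_s=x^\lambda_s$ be elements of $\kschur$ such
  that the $x_sz_\lambda$ form a $\K$-basis of ${}_\K\Delta(\lambda)$.
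  Then the elements $C^\lambda_{s,t}=x_s1_\lambda x_t^*$ form a cellular
  basis of $\kschur$.
\end{prop}

\begin{proof}
Clearly $(C^\lambda_{s,t})^*=C^\lambda_{t,s}$. By \eqref{eq:star} we have
$\kschur1_\lambda\subseteq\sum_s\K x_s1_\lambda+J_\lambda$. Multiplying
this by its image under $*$ gives
\[
  \kschur\,1_\lambda\,\kschur\subseteq
  \textstyle\sum_{s,t}\K C^\lambda_{s,t}+J_\lambda .
\]
By descending induction, $J_\lambda$ is spanned by the $C^\kappa_{s,t}$
with $\kappa\dom\lambda$. The $1_\lambda$ with $\lambda\in\pi$ generate
the unit ideal by Lemma \ref{lem:ideal}(a), so the $C^\lambda_{s,t}$ span
$\kschur$.

For $a\in\kschur$ write
$ax_sz_\lambda=\sum_{s'}r_a(s,s')x_{s'}z_\lambda$. By \eqref{eq:star},
$ax_s1_\lambda\equiv\sum_{s'}r_a(s,s')x_{s'}1_\lambda$ modulo
$J_\lambda$. Multiplying on the right by $x_t^*$ gives the congruence
required in \ref{ss:cellular}.

Finally, suppose $\sum\omega^\kappa_{s,t}C^\kappa_{s,t}=0$, and let
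$\lambda$ be minimal such that some $\omega^\lambda_{s,t}\ne0$. Put
$y_s=\sum_t\omega^\lambda_{s,t}x_t$. As $1_\kappa$ kills
$\Delta(\lambda)$ unless $\kappa\ldomeq\lambda$, the element
$\sum_sx_s1_\lambda y_s^*$ kills $\Delta(\lambda)$. Since
$1_\lambda\Delta(\lambda)=\Q(v)z_\lambda$ and the $x_sz_\lambda$ are
independent, each $1_\lambda y_s^*$ kills $\Delta(\lambda)$. That is,
$1_\lambda y_s^*\Schur(\pi_\lambda)1_\lambda=0$ in $\Schur(\pi_\lambda)$.
Applying $*$, we see that $1_\lambda$ kills the submodule generated by
$y_sz_\lambda$. Hence $y_sz_\lambda=0$ by Proposition \ref{prop:simple},
and all $\omega^\lambda_{s,t}$ vanish, a contradiction.
\end{proof}

The first main result follows. In \cite{DG} the $x_s$ are taken from the
subalgebra generated by the $F_i$; that restriction is not needed.

\begin{thm}\label{thm:rational}
  For each $\lambda\in\pi$, let $x_s\in\Schur(\pi)$ be any elements such
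  that the $x_sz_\lambda$ form a basis of $\Delta(\lambda)$. Then the
  elements $x_s1_\lambda x_t^*$ form a cellular basis of $\Schur(\pi)$
  with respect to $*$.
\end{thm}

\begin{proof}
We check \eqref{eq:star} for $\K=\Q(v)$. By Lemma \ref{lem:ideal}(b), the
generator of the module $P=(\Schur/J_\lambda)1_\lambda$ is killed by all
$E_i$, so the weights of $P$ are $\ldomeq\lambda$. By Corollary
\ref{cor:reflect}(b), $\Schur$ acts on $P$ through $\Schur(\pi_\lambda)$.
If $y\in\Schur1_\lambda$ and $yz_\lambda=0$, then $y$ maps to zero in
$\Schur(\pi_\lambda)$. So $y$ kills $P$, and $y=y1_\lambda\in J_\lambda$.
\end{proof}

\section{Almost orthonormal bases}\label{sec:bases}\noindent
To obtain \eqref{eq:star} over $\A$ we must show that certain left ideals
are direct summands of the $\A$-form of $\ff$. We do so by finding a basis
adapted to all of them.

\subsection{}\label{ss:Af}
Let $\af$ be the $\A$-subalgebra of $\ff$ generated by the
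$\theta_i^{(n)}=\theta_i^n/[n]_i^!$. For $n\ge1$ put
\[
  L_{j,n}=\textstyle\sum_{p\ge n}\theta_j^{(p)}\,\af,\qquad
  R_{j,n}=\sum_{p\ge n}\af\,\theta_j^{(p)},\qquad
  L_j=L_{j,1},\qquad R_j=R_{j,1}.
\]
We expand rational functions as Laurent series in $v$. Since
$1/[n]_i\in\Z((v))$, the form takes values in $\Z((v))$ on $\af$.

By \eqref{eq:form}, reversal of words is an isometry. It descends to
$\ff$, exchanging $L_{j,n}$ with $R_{j,n}$. Let \emph{bar} be the
$\Q$-algebra involution of the free algebra which fixes the $\theta_i$
and sends $v$ to $v^{-1}$. Reversing only the second word in
\eqref{eq:form} exchanges the inverted and the non-inverted pairs. So it
replaces the value by its bar, times a power of $v$ depending only on the
degree. Hence bar preserves the radical and descends to $\ff$.

For a fixed $j$, define an operator $T$ on $\ff$ by
\[
  Tx=\theta_jx-v_j^{-\nu_j}x\theta_j\qquad(x\in\ff_\nu),
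\]
and put $T^{(n)}=T^n/[n]_j^!$. Note that
$T^{(n)}x\equiv\theta_j^{(n)}x$ modulo $\ff\theta_j$.

\begin{lem}\label{lem:strings}
  Let $x\in\ff_\nu$ satisfy $e_jx=0$. Put $m=-\nu_j$ and let $n\ge1$.

  {\rm(a)} $e_j\theta_j^{(n)}x=v_j^{1-n}\theta_j^{(n-1)}x$.

  {\rm(b)} If also $e_j'x=0$, then $e_j'T^{(n)}x=0$ and
  $e_jT^{(n)}x=v_j^{1-n}\bigl(1-v_j^{2(m-n+1)}\bigr)T^{(n-1)}x$.
\end{lem}

\begin{proof}
For $z\in\ff_\beta$, the definitions give
$e_j\theta_jz=z+v_j^{-2}\theta_je_jz$ and
\[
  e_j'Tz=\theta_je_j'z-v_j^{-\beta_j-2}(e_j'z)\theta_j,\qquad
  e_jTz=(1-v_j^{-2\beta_j})z+v_j^{-2}Te_jz .
\]
Part (a) and the first claim of (b) follow by induction. We also get
$e_jT^nx=\gamma\,T^{n-1}x$, where
\[
  \gamma=\sum_{s=0}^{n-1}v_j^{-2(n-1-s)}\bigl(1-v_j^{2(m-2s)}\bigr)
   =v_j^{1-n}[n]_j\bigl(1-v_j^{2(m-n+1)}\bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:one-letter}
  {\rm(a)} $\af\cap\ff\theta_j=R_j$.

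  {\rm(b)} For each $N\ge1$, the space $\ff/\ff\theta_j^N$ is nonzero in
  only finitely many degrees from each coset of $\Z\alpha_j$.
\end{lem}

\begin{proof}
(a) The operator $e_j$ is a twisted derivation with
$e_j\theta_j^{(n)}=v_j^{1-n}\theta_j^{(n-1)}$, so it preserves $\af$. If
$e_j^{N+1}y=0$ and $y_N=v_j^{N(N-1)/2}e_j^Ny$, then $e_j^N$ kills
$y-\theta_j^{(N)}y_N$, by Lemma \ref{lem:strings}(a). Hence each
$y\in\ff$ can be written as $\sum_n\theta_j^{(n)}y_n$ with $e_jy_n=0$,
and with all $y_n\in\af$ if $y\in\af$. The expression is unique, since
its top coefficient is recovered by the same formula. Thus
$y\in\theta_j\ff$ implies $y_0=0$. So $\af\cap\theta_j\ff=L_j$; now
reverse words.

(b) Let $k\ne j$ and $m=-\langle\alpha_j^\vee,\alpha_k\rangle\ge0$. By
Lemma \ref{lem:strings}(b), both $e_j$ and $e_j'$ kill $T^{m+1}\theta_k$.
Every word of that degree begins or ends with $\theta_j$, so
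$T^{m+1}\theta_k=0$ by \eqref{eq:adjoint}. This expresses
$\theta_j^{m+1}\theta_k$ through the words
$\theta_j^{m+1-s}\theta_k\theta_j^s$ with $s\ge1$. Pushing letters
$\theta_j$ to the right in this way, we see that $\ff/\ff\theta_j^N$ is
spanned by words in which all runs of $\theta_j$ have bounded length.
Only finitely many such words contain the other letters with prescribed
multiplicities.
\end{proof}

\subsection{Verma modules}\label{ss:Verma}
Let $\lambda$ be dominant. Give $\ff_\nu$ the weight $\lambda-\nu$, and
for $x\in\ff_\nu$ put
\[
  F_ix=\theta_ix,\qquad
  E_ix=\bigl(v_i^{\lambda_i}e_i'x
   -v_i^{-(\lambda-\nu+\alpha_i)_i}e_ix\bigr)/(v_i-v_i^{-1}).
\]
On a word, $E_i$ deletes each $\theta_i$ in turn, with coefficient
$[\mu_i]_i$, where $\mu$ is the weight of the subword to its right. So
$\ff$ becomes a weight module $M(\lambda)$. By \eqref{eq:EF}, the
$E_i^{(a)}$ preserve $\af$, and $\theta_j^{\lambda_j+1}$ is killed by all
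$E_i$. Hence $\ff\theta_j^{\lambda_j+1}$ is a submodule. The quotient by
it has finite $j$-strings, by Lemma \ref{lem:one-letter}(b).

\begin{lem}\label{lem:vanish}
  If $x\in\af_\nu$, $n\ge1$ and $n>-\nu_j$, then
  $\theta_j^{(n)}x\in L_{j,n+1}+R_j$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:rank1} to the class of $y=\theta_j^{(n)}x$ in
$M(0)/\ff\theta_j$. Here $r=\nu_j+2n>n$, so there are $a_p\in\A$ such
that $y-\sum_{p>n}a_p\theta_j^{(p)}E_j^{(p)}y$ lies in $\ff\theta_j$.
This element also lies in $\af$, hence in $R_j$ by Lemma
\ref{lem:one-letter}(a).
\end{proof}

\begin{defn}
A finite family in $\ff_\nu$ is \emph{almost orthonormal} if its Gram
matrix is the identity plus a matrix with entries in $v\Z[[v]]$. That
matrix is then invertible over $\Z[[v]]$, so the family is linearly
independent. An $\A$-submodule $Y$ of $\af_\nu$ is \emph{good} if it is
spanned by an almost orthonormal family of bar-invariant elements, called
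a \emph{good basis}. In that case each $y\in\ff_\nu$ has a well-defined
component $y^\perp$ orthogonal to $Y$, with $y-y^\perp\in\Q(v)Y$.
\end{defn}

\begin{lem}\label{lem:good}
  Let $Y$ be good, with good basis $B$.

  {\rm(a)} If $y\in Y$ is bar-invariant and $(y,y)\in1+v\Z[[v]]$, then
  $y\in\pm B$. Hence every good submodule of $Y$ is spanned by a subset
  of $B$, and sums and intersections of good submodules of $Y$ are good.

  {\rm(b)} Let $y_1,\dots,y_l\in\af_\nu$ be bar-invariant. If $B$ together
  with the $y_s$ is almost orthonormal, then so are the $y_s^\perp$.
  Conversely, if the $y_s^\perp$ are almost orthonormal, then
  $Y+\sum_s\A y_s$ is good.
\end{lem}

\begin{proof}
(a) Write $y=\sum a_bb$ with $a_b\in\A$ bar-invariant. Let $v^{-d}$ be
the lowest power occurring in any $a_b$, so $d\ge0$. The leading term of
$(y,y)$ is $v^{-2d}$ times the sum of the squares of the coefficients of
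$v^{-d}$. So $d=0$, all $a_b$ are integers, and $\sum a_b^2=1$.

(b) Write $y_s=y_s^\perp+\sum a_{sb}b$. Inverting the Gram matrix of $B$
shows that $a_{sb}\in\Z((v))$, and that all $a_{sb}$ lie in $v\Z[[v]]$ if
and only if all $(y_s,b)$ do. When this holds,
$(y_s,y_t)\equiv(y_s^\perp,y_t^\perp)$ modulo $v\Z[[v]]$. This proves the
first claim. For the second, choose bar-invariant $a'_{sb}\in\A$ with
$a_{sb}-a'_{sb}\in v\Z[[v]]$. Then $B$ together with the elements
$y_s-\sum a'_{sb}b$ is a good basis.
\end{proof}

\begin{thm}\label{thm:good}
  The modules $\af$, $L_{j,n}$ and $R_{j,n}$ are good in every degree.
\end{thm}

\begin{proof}
Degree $0$ is trivial. Fix $\nu\ne0$ and assume the theorem in all lower
degrees.

\medskip\noindent
\emph{Step 1. Let $Z$ be $0$ or some $R_k$, and suppose $Z_\nu$ is good.
Then $(L_{j,n}+Z)_\nu$ is good for all $j$ and all $n\ge1$.}

This is clear for large $n$. By descending induction, assume that
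$Y=(L_{j,n+1}+Z)_\nu$ is good. Put $\beta=\nu-n\alpha_j$ and
$m=-\beta_j$, so that
\[
  (L_{j,n}+Z)_\nu=Y+\theta_j^{(n)}\af_\beta .
\]
If $Z=R_j$ and $n>m$, this equals $Y$ by Lemma \ref{lem:vanish}. We
exclude that case from now on.

By the inductive hypothesis and Lemma \ref{lem:good}(a), a good basis of
$\af_\beta$ consists of a good basis of $Y'=(L_j+Z)_\beta$ and further
elements $y_1,\dots,y_l$. Since $\theta_j^{(n)}Y'\subseteq Y$, we have
\[
  (L_{j,n}+Z)_\nu=Y+\textstyle\sum_s\A\,\theta_j^{(n)}y_s .
\]
Let $w_s$ be the component of $y_s$ orthogonal to $Y'$. The $w_s$ are
almost orthonormal by Lemma \ref{lem:good}(b). By \eqref{eq:adjoint} they
are killed by $e_j$, and also by $e_k'$ if $Z=R_k$. Put
\[
  u_s=T^{(n)}w_s\ \text{ if }Z=R_j,\qquad
  u_s=\theta_j^{(n)}w_s\ \text{ otherwise}.
\]
Then $\theta_j^{(n)}y_s-u_s\in\Q(v)Y$. By Lemma \ref{lem:strings},
$e_j^{n+1}u_s=0$. If $Z=R_k$ then also $e_k'u_s=0$: for $k=j$ this is
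Lemma \ref{lem:strings}(b), and for $k\ne j$ the operator $e_k'$ commutes
with left multiplication by $\theta_j$. So $u_s$ is the component of
$\theta_j^{(n)}y_s$ orthogonal to $Y$. Moreover, by Lemma
\ref{lem:strings},
\[
  (u_s,u_t)=(\theta_j^{(n)}w_s,u_t)=\frac{(w_s,e_j^nu_t)}{[n]_j^!}
  =(w_s,w_t)\prod_{p=1}^n\frac{1-v_j^2}{1-v_j^{2p}}\,\eta_p ,
\]
where $\eta_p=1-v_j^{2(m-p+1)}$ if $Z=R_j$, and $\eta_p=1$ otherwise.
Since $n\le m$ when $Z=R_j$, the product lies in $1+v\Z[[v]]$. Thus the
$u_s$ are almost orthonormal, and Lemma \ref{lem:good}(b) completes Step 1.

\medskip\noindent
\emph{Step 2.} All modules are now taken in degree $\nu$. Step 1 with
$Z=0$ shows that each $L_{j,n}$ is good. By reversal, so is each
$R_{k,n}$. Step 1 with $Z=R_k$ then shows that $L_j+R_k$ is good for all
$j,k$.

Let $B_j$ be a good basis of $L_j$. By Lemma \ref{lem:good}(a), applied
first in $L_j+R_k$ and then in $L_j$, the intersection $L_j\cap R_k$ is
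spanned by a subset of $B_j$. Every monomial has a last letter, so
$L_j=\sum_kL_j\cap R_k$. Hence each element of $B_j$ lies in some $R_k$.

Now let $b\in B_i$ and $b'\in B_j$, and choose $k$ with $b'\in R_k$. Both
elements lie in the good module $L_i+R_k$. By Lemma \ref{lem:good}(a),
either $b=\pm b'$ or $(b,b')\in v\Z[[v]]$. So $\bigcup_jB_j$, with
repetitions up to sign removed, is a good basis of
$\sum_jL_j=\af_\nu$.
\end{proof}

\section{Specialization: cellular bases of $\Schur_q(\pi)$}
\label{sec:special}\noindent
We return to the algebra $\Schur(\pi)$, now with $\K=\A$.

\begin{prop}\label{prop:kernel}
  Let $\lambda\in\pi$. The map $\af\to{}_\A\Delta(\lambda)$,
  $x\mapsto x^-z_\lambda$, is surjective with kernel
  $N=\sum_kR_{k,\lambda_k+1}$. The module ${}_\A\Delta(\lambda)$ is
  nonzero and free over $\A$, and \eqref{eq:star} holds for $\K=\A$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:good} and Lemma \ref{lem:good}(a), $N$ is spanned by
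part of an $\A$-basis of $\af$. Hence $\af/N$ is free and
$\af\cap\Q(v)N=N$. Also $1\notin N$.

Move all divided powers of the $E_i$ to the right by \eqref{eq:EF}, and
use Lemma \ref{lem:ideal}(b). This shows that every
$y\in\aschur1_\lambda$ is congruent modulo $J_\lambda$ to $x^-1_\lambda$
for some $x\in\af$, which proves surjectivity. By the same lemma,
$x^-1_\lambda\in J_\lambda$ for $x\in N$, so $N$ lies in the kernel.

By \ref{ss:Verma}, the weight module $V=M(\lambda)/\Q(v)N$ has finite
$k$-strings for all $k$. So it is an $\Schur(\pi_\lambda)$-module, by
Corollary \ref{cor:reflect}(b). There is therefore a homomorphism
$\Delta(\lambda)\to V$ sending $z_\lambda$ to the class of $1$, and
$x^-z_\lambda$ to the class of $x$. Thus if $x\in\af$ and
$x^-z_\lambda=0$, then $x\in\af\cap\Q(v)N=N$. This identifies the kernel.
Finally, if the element $y$ above kills $z_\lambda$, then $x\in N$, and
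so $y\in J_\lambda$.
\end{proof}

Propositions \ref{prop:glue} and \ref{prop:kernel} give the second main
result.

\begin{thm}\label{thm:integral}
  For each $\lambda\in\pi$, let $x_s\in\aschur(\pi)$ be any elements such
  that the $x_sz_\lambda$ form an $\A$-basis of the free module
  ${}_\A\Delta(\lambda)$. Then the elements $x_s1_\lambda x_t^*$ form a
  cellular $\A$-basis of $\aschur(\pi)$ with respect to $*$. \qed
\end{thm}

\begin{cor}\label{cor:special}
  Let $\Bbbk$ be a commutative ring, made into an $\A$-algebra by sending
  $v$ to a unit $q$. Then the elements $1\otimes x_s1_\lambda x_t^*$ form
  a cellular basis of $\Schur_q(\pi)=\Bbbk\otimes_\A\aschur(\pi)$.
\end{cor}

\begin{proof}
The conditions in \ref{ss:cellular} are preserved by extension of scalars.
\end{proof}

\begin{rmk}
By Propositions \ref{prop:simple} and \ref{prop:kernel}, each
$\Delta(\lambda)$ is simple. The last paragraph of the proof of
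Proposition \ref{prop:glue} shows that $\Schur(\pi)$ acts faithfully on
$\bigoplus_{\lambda\in\pi}\Delta(\lambda)$, so $\Schur(\pi)$ is
semisimple. Thus the semisimplicity of $\Schur(\pi)$ and the freeness of
$\aschur(\pi)$, on which the proofs in \cite{DG} rest, are here
consequences of the argument.
\end{rmk}

\end{document}
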